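# A short proof of the quickest search theorem for Brownian channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayraktar and Kravitz solved the Bayesian problem of finding a drifting Brownian motion among infinitely many channels observed one at a time. We derive their theorem from one application of Itô's formula and the minimization of a convex function of one variable. The idea is to account for observation time channel by channel, using a nonnegative function that vanishes to second order at the prior. The proof also gives the exact risk of the natural threshold rules, and shows that the infimum is not attained and that revisiting channels does not help.

## 1. The problem and the theorem

Fix $p\in(0,1)$ and $c>0$. Each of infinitely many independent channels is a Brownian motion with drift $1$ (with probability $p$) or drift $0$. We observe one channel at a time at cost $c$ per unit time, and may move on to a new channel for free. Eventually we stop, and pay $1$ if the current channel has drift $0$.

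We use the formulation of Bayraktar and Kravitz [1], which is in terms of posterior probabilities. Put $\sigma(x)=x(1-x)$. Let $W^1,W^2,\dots$ be Brownian motions with respect to a filtration $\mathbb F$ satisfying the usual conditions. A *rule* consists of

- $\mathbb F$-stopping times $0=\phi_1,\phi_2,\dots$, which increase strictly while finite and tend to $\infty$, and
- an $\mathbb F$-stopping time $\tau$, which we may take to be a.s. finite, since otherwise the cost is infinite.

Channel $i$ is observed when $u^i_t:=\mathbf 1\{\phi_i\le t<\phi_{i+1}\}$ equals $1$. Its posterior is the continuous $[0,1]$-valued martingale
$$
X^i_t=p+\int_0^t u^i_s\,\sigma(X^i_s)\,dW^i_s. \tag{1}
$$
The posterior of the current channel is $\pi_t=\sum_i u^i_tX^i_t$, and the *risk* of the rule is
$$
J=E[c\tau+1-\pi_\tau].
$$

Three problems are considered in [1].

**The search problem.** The $W^i$ are independent and generate $\mathbb F$. Each $\phi_{n+1}$ must be a stopping time of the posterior process produced by $\phi_1,\dots,\phi_n$, and $\tau$ must be a stopping time of $\pi$. By induction these processes are $\mathbb F$-adapted, so these times form a rule in the above sense. Let $V$ be the infimum of $J$ over such rules.

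**The single-filtration problem.** All the $W^i$ equal one Brownian motion $W$, which generates $\mathbb F$. Let $\overline V$ be the infimum of $J$ over all rules.

**The reflected problem.** For $x\in[p,1]$, let $R$ be the $[p,1]$-valued solution of
$$
R_t=x+\int_0^t\sigma(R_s)\,dW_s+A_t, \tag{2}
$$
where $A$ is continuous and nondecreasing, starts at $0$, and increases only when $R=p$. Let
$$
V^r(x)=\inf_\tau E_x[c\tau+1-R_\tau].
$$

As in [1], these definitions use the standard strong existence and uniqueness for Lipschitz equations, with or without reflection.

To state the solution, define on $(0,1)$
$$
\psi(x)=2(2x-1)\log\frac{x}{1-x},\qquad g(x)=\psi(x)-\psi(p)-\psi'(p)(x-p).
$$
Since $\psi'(x)=4\log\frac x{1-x}+\frac2{1-x}-\frac2x$ and $\psi''=2/\sigma^2>0$, we have
$$
\tfrac12\sigma^2g''=1,\qquad g(p)=g'(p)=0,\qquad g>0\ \text{ away from }p. \tag{3}
$$
Also $g\to\infty$ at both endpoints, and we set $g(0)=g(1)=\infty$. The function
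$$
h(x)=1-x+cg(x)
$$
is strictly convex, tends to $\infty$ at $1$, and has $h'(p)=-1$. It therefore has a unique minimizer $b$, which lies in $(p,1)$ and is determined by
$$
\psi'(b)-\psi'(p)=1/c .
$$

**Theorem.**

**(i)** $V=\overline V=V^r(p)=h(b)$.

**(ii)** In the reflected problem it is optimal to stop as soon as $R\ge b$, and
$$
V^r(x)=\begin{cases}h(b)-cg(x),&p\le x\le b,\\ 1-x,&b\le x\le1.\end{cases}
$$

**(iii)** Let $0<\varepsilon<p$. The rule "switch whenever the current posterior falls to $p-\varepsilon$, and stop when it first reaches $b$" is admissible in both switching problems. Its risk is exactly
$$
h(b)+c\,(b-p)\,\frac{g(p-\varepsilon)}{\varepsilon},
$$
which tends to $h(b)$ as $\varepsilon\downarrow0$.

In [1] the prior is called $\hat\pi$, and the answer is described as the unique solution $(f,\pi^*)$ of the free boundary problem
$$
\tfrac12\sigma^2f''=-c\ \text{ on }(p,\pi^*),\qquad f(x)=1-x\ \text{ on }[\pi^*,1],\qquad f'(p)=0,\quad f'(\pi^*)=-1 .
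$$
This is the same answer. The equation and $f'(p)=0$ say that $f+cg$ is constant on $[p,\pi^*]$. Then $f'(\pi^*)=-1$ says that $\pi^*=b$, and continuity at $b$ says that the constant is $h(b)$.

## 2. Previous work and what is new

Lai, Poor, Xin and Georgiadis [6] solved the discrete-time problem and posed the continuous-time one. Parts (i) and (ii), and the near-optimality of switching at $p-\varepsilon$, are due to Bayraktar and Kravitz [1, Lemmas 3.7, 4.5, 5.1, 5.2 and §6]. Theirs is the only proof I know, and it is the one cited for this problem in the recent paper [3]. It has three stages.

1. Strategies are transferred to a single filtration, using uniqueness in law for equations with jumps.
2. The reflected problem is reached through a comparison theorem, Skorokhod representations and a Gronwall approximation.
3. The free boundary problem is solved, and the nine hypotheses of a verification theorem are checked.

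**The contribution of this paper is the proof in Section 3, which needs none of these stages.** Its probabilistic tools are Itô's formula for a smooth function of a continuous process, optional stopping, and the strong Markov property of Brownian motion. The search problem is solved without reference to the reflected process. The exact formula in (iii) and the two corollaries in Section 4 are not in [1]. Section 5, which the theorem does not need, recovers the approximation result and the algorithm of [1], with error bounds that have no exponential factor.

The one-channel ingredients are classical.

- The function $\psi$ comes from Shiryaev's solution of the Wiener sequential testing problem [9].
- Rewriting a risk as the expectation of one function of the stopped state, and then minimizing that function, is the method of Beibel and Lerche [2]. For linear costs see Irle and Paulsen [5], and Morris and Strack [7].
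- Subtracting the tangent at the prior is the Bregman normalization familiar in information economics [4].
- Using a zero derivative to remove a reflection term appears in Moustakides' analysis of CUSUM [8].

The observation here is that, after this normalization, the one-channel bounds can be summed over all channels. Dropping the terms of the rejected channels then gives a sharp bound.

## 3. Proof of the theorem

The lemma says that moving a posterior from $p$ to $x$ costs $g(x)$ units of time on average.

**Lemma.** Let $Z$ be a continuous adapted $[0,1]$-valued process with $Z_0=z\in(0,1)$ and
$$
dZ_t=u_t\,\sigma(Z_t)\,dW_t+dA_t .
$$
Here $W$ is an $\mathbb F$-Brownian motion, $u$ is progressive and $\{0,1\}$-valued, and $A$ is continuous, nondecreasing and increases only when $Z=p$ (possibly $A\equiv0$). Put $T(t)=\int_0^tu_s\,ds$, and let $\tau$ be a stopping time.

**(a)** If $\tau<\infty$ a.s., then $E\,T(\tau)\ge E\,g(Z_\tau)-g(z)$.

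**(b)** If $Z$ stays in a fixed compact subset of $(0,1)$ until $\tau$, then $E\,T(\tau)<\infty$. If also $\tau<\infty$ a.s., then equality holds in (a).

*Proof.* For $n>g(z)$ let $\rho_n=\inf\{t:g(Z_t)\ge n\}$. Up to time $\rho_n$, Itô's formula and (3) give
$$
dg(Z_t)=u_t\,dt+u_t\,\sigma(Z_t)g'(Z_t)\,dW_t .
$$
There is no $dA$ term because $g'(p)=0$. The stochastic integrand is bounded up to $\rho_n$, so
$$
E\,g(Z_{\tau\wedge t\wedge\rho_n})=g(z)+E\,T(\tau\wedge t\wedge\rho_n). \tag{4}
$$
The case $\tau=t$ gives $nP(\rho_n\le t)\le g(z)+t$, so $\rho_n\to\infty$ a.s.

Now let $n,t\to\infty$ in (4), using monotone convergence on the right. Fatou's lemma on the left gives (a). In case (b) the integrand on the left is uniformly bounded. This gives finiteness, and bounded convergence gives equality. ∎

Steps 1 and 2 do not use independence of the $W^i$, so they treat $V$ and $\overline V$ together.

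### Step 1. Every rule has risk at least $h(b)$

Apply (a) to each channel $X^i$ and sum over $i$. Since $g\ge0$ and $\pi_\tau$ is one of the $X^i_\tau$,
$$
E\tau=\sum_iE\int_0^\tau u^i_s\,ds\ \ge\ E\sum_i g(X^i_\tau)\ \ge\ E\,g(\pi_\tau). \tag{5}
$$
Hence
$$
J\ge E\,h(\pi_\tau)\ge h(b). \tag{6}
$$

### Step 2. The risk of the threshold rule

Put $a=p-\varepsilon$, and first consider one channel observed without interruption. By (b), its posterior leaves $(a,b)$ in finite time. Being a bounded martingale started at $p$, it leaves through $b$ with probability $q=\varepsilon/(b-a)$.

Now follow the rule in (iii). Given $\phi_i<\infty$, the process $W^i_{\phi_i+\cdot}-W^i_{\phi_i}$ is a Brownian motion independent of $\mathcal F_{\phi_i}$. So each newly opened channel runs an independent copy of the same experiment. This has two consequences.

- The gaps $\phi_{i+1}-\phi_i\in(0,\infty]$ are i.i.d. up to the first infinite one, so $\phi_i\to\infty$.
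- The number $K$ of channels rejected before $\tau$ is geometric, with $EK=(1-q)/q=(b-p)/\varepsilon$. In particular $\tau<\infty$ a.s.

All decisions are made at hitting times of the observed posterior, so the rule is admissible in both problems.

Until $\tau$ every $X^i$ stays in $[a,b]$. By (b), the first inequality in (5) is therefore an equality. At time $\tau$, one channel is at $b$, exactly $K$ are at $a$, and the rest are at $p$. Thus
$$
E\tau=g(b)+g(a)\,EK=g(b)+(b-p)\frac{g(p-\varepsilon)}{\varepsilon}.
$$
Since $J=cE\tau+1-b$, this is the formula in (iii). The last term tends to $0$ because $g(p)=g'(p)=0$. Together with Step 1, this proves (iii) and $V=\overline V=h(b)$.

### Step 3. The reflected problem

For $x=1$, stopping at once has risk $0$ and is optimal. Let $p\le x<1$, and let $\tau$ be a finite stopping time. By (2), $R$ is a bounded submartingale, so $E_xR_\tau\ge x$. The function $H(y)=h(\max(y,b))$ is convex, nondecreasing and at most $h$. By (a) with $u\equiv1$, and then Jensen's inequality,
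$$
E_x[c\tau+1-R_\tau]\ \ge\ E_x\,h(R_\tau)-cg(x)\ \ge\ H(x)-cg(x).
$$
If $x\ge b$, the right side is $1-x$, which is attained by $\tau=0$.

If $x<b$, the right side is $h(b)-cg(x)$. Let $\rho$ be the hitting time of $b$. Until $\rho$ the process stays in $[p,b]$, so (b) shows that $\rho$ is finite and
$$
E_x\rho=g(b)-g(x). \tag{7}
$$
The risk of $\rho$ is therefore $h(b)-cg(x)$. This proves (ii), and taking $x=p$ completes (i). ∎

## 4. Consequences

**Corollary 1 (revisiting does not help).** Allow in (1) any progressive $\{0,1\}$-valued processes $u^i$ with $\sum_iu^i\le1$, and allow any channel to be selected at time $\tau$. The infimum of the risk is still $h(b)$.

*Proof.* Let $\pi_\tau$ denote the posterior of the selected channel. Then (5) holds with its equality replaced by $\ge$, and (6) follows. The rules of (iii) are still available. ∎

**Corollary 2 (no optimal rule).** Every rule has $J>h(b)$.

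*Proof.* If $J=h(b)$, then equality holds throughout (5) and (6). So a.s. the selected channel is at $b$ and every other channel is at $p$. In particular $X^i_\tau\ge p$ for all $i$. But $EX^i_\tau=p$ by optional stopping, so a.s. $X^i_\tau=p$ for all $i$. This contradicts $\pi_\tau=b$. ∎

Part (iii) also gives an explicit choice of $\varepsilon$. On $[p/2,p]$ we have $\sigma\ge\sigma(p)/2$, and hence $g''\le8/\sigma(p)^2$. By Taylor's formula, for $\varepsilon\le p/2$ the threshold rule satisfies
$$
0<J-V\le\frac{4c\,(b-p)}{p^2(1-p)^2}\,\varepsilon .
$$

## 5. The algorithm of Bayraktar and Kravitz

The algorithm in [1, §6] also switches at $p-\varepsilon$, but it stops when an auxiliary reflected process reaches $b$. Part (iii) makes that process unnecessary. For completeness, we show that this variant is nearly optimal too.

Let $\pi$ be the posterior under switching at $p-\varepsilon$, and let $N_t$ count the switches up to time $t$. The continuous local martingale $W=\sum_i\int u^i\,dW^i$ has quadratic variation $t$, so it is a Brownian motion, and
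$$
d\pi=\sigma(\pi)\,dW+\varepsilon\,dN .
$$
Let $R$ solve (2) with this $W$ and $x=p$. Since $dW=(d\pi-\varepsilon\,dN)/\sigma(\pi)$, both $W$ and $R$ are adapted to the augmented filtration of $\pi$.

**Proposition.** For every stopping time $\tau$ with finite mean,
$$
E|R_\tau-\pi_\tau|\le\varepsilon\left(3+\tfrac34E\tau\right).
$$

*Proof.* Let $k(y)=(|y|-\varepsilon)^3/y^2$ for $|y|>\varepsilon$, and $k(y)=0$ otherwise. This function is even and $C^2$. For $v=\varepsilon/|y|<1$,
$$
k(y)=|y|(1-v)^3,\qquad y^2k''(y)=6\varepsilon v(1-v).
$$
So $k$ is convex, and for all $y$ we have $k(y)\ge|y|-3\varepsilon$ and $y^2k''(y)\le\frac32\varepsilon$.

Apply Itô's formula to $k(D)$, where $D=R-\pi$ and $D_0=0$.

- When $A$ increases, $R=p$. Then $D\le\varepsilon$, so $k'(D)\le0$.
- At a switch, $D$ falls from $R-p+\varepsilon$ to $R-p\ge0$, so $k(D)$ does not increase.
- Since $|\sigma(R)-\sigma(\pi)|\le|D|$, the second-order term is at most $\frac34\varepsilon\,dt$.

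The stochastic integrand is bounded, so $E\,k(D_{\tau\wedge t})\le\frac34\varepsilon E\tau$. Let $t\to\infty$ and use $|D|\le k(D)+3\varepsilon$. ∎

The algorithm of [1] stops at the time $\rho$ when $R$ hits $b$. By (7), $E\rho=g(b)$, so its risk is
$$
h(b)+E[R_\rho-\pi_\rho]\ \le\ V+\varepsilon\left(3+\tfrac34g(b)\right).
$$
It is therefore $\delta$-optimal whenever $\varepsilon<p$ and $\varepsilon\le\delta/(3+\frac34g(b))$. This choice replaces steps (3) and (4) of that algorithm.

The proposition also gives the convergence of $\pi$ to $R$. Taking $\tau=t\wedge\inf\{s:|D_s|>y\}$ yields
$$
y\,P\Big(\sup_{s\le t}|D_s|>y\Big)\le\varepsilon\left(3+\tfrac34t\right).
$$
Multiplying by $2$ and integrating over $0<y<1$, we obtain
$$
E\sup_{s\le t}|R_s-\pi_s|^2\le\varepsilon\left(6+\tfrac32t\right).
$$
The corresponding bound in [1, Corollary 4.4] is $16te^{32t}\varepsilon^2+\varepsilon$.

## References

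[1] E. Bayraktar and R. Kravitz, Quickest search over Brownian channels, *Stochastics* 86 (2014), 473–490. Numbering follows arXiv:1201.1662.

[2] M. Beibel and H. R. Lerche, A new look at optimal stopping problems related to mathematical finance, *Statistica Sinica* 7 (1997), 93–108.

[3] H. Doerks, E. Ekström and T. Tolonen-Weckström, The Brownian scanning problem over a fixed horizon, arXiv:2612.07553 (2026).

[4] A. Frankel and E. Kamenica, Quantifying information and uncertainty, *American Economic Review* 109 (2019), 3650–3680.

[5] A. Irle and V. Paulsen, Solving problems of optimal stopping with linear costs of observations, *Sequential Analysis* 23 (2004), 297–316.

[6] L. Lai, H. V. Poor, Y. Xin and G. Georgiadis, Quickest search over multiple sequences, *IEEE Transactions on Information Theory* 57 (2011), 5375–5386.

[7] S. Morris and P. Strack, The Wald problem and the relation of sequential sampling and ex-ante information costs, working paper (2019).

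[8] G. V. Moustakides, Optimality of the CUSUM procedure in continuous time, *Annals of Statistics* 32 (2004), 302–315.

[9] A. N. Shiryaev, *Optimal Stopping Rules*, Springer, 1978, Chapter 4.
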